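\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\alf}{\mathscr A}
\newcommand{\lspace}{(\mathscr E,\mathscr L,\mathscr B)}
\newcommand{\Rt}{R[t^{\pm1}]}
\newcommand{\Xt}{X_{\mathrm{tr}}}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title{Ideals and primitivity of Leavitt labelled path algebras}
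\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all ideals and all prime ideals of the Leavitt path algebra of an arbitrary normal labelled space over an arbitrary commutative unital ring. This extends the simplicity theorem of Boava, de Castro, Gon\c calves and van Wyk. We then characterize primitivity by comparing the branching of the labelled space with the number of denominators needed to generate the fraction field of the coefficient ring. The characterization holds outside an explicit class of domains, and we prove that it fails for every domain in that class. For ordinary graphs no domain has to be excluded. As an application, we disprove Exel's Effros--Hahn conjecture for Steinberg algebras over every non-zero commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

Boava, de Castro, Gon\c calves and van Wyk \cite{BCGW} attached an algebra $L_R\lspace$ to each normal labelled space and each commutative unital ring $R$. These algebras include the Leavitt path algebras of graphs and ultragraphs, as well as the skew group rings of homeomorphisms of the Cantor set. The same paper realizes them as Steinberg algebras and decides when they are simple \cite[Theorem~9.4]{BCGW}. Over a field, they have since been shown to be semiprime and semiprimitive \cite{GNN}. Our aim is to pass from the simplicity criterion to the whole ideal structure, with no countability assumption and no condition on cycles.

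Several results point in this direction. The ideals of the Steinberg algebra of a strongly effective groupoid were found in \cite{CEHS}. For general Hausdorff groupoids, Rigby and van den Hove \cite{RvdH}, building on \cite{DE,StEH}, identify ideals with certain families of ideals of the isotropy group rings. One of their conditions asks for the existence of suitable elements of the algebra. They make the description explicit for graphs, where they also obtain necessary conditions for an ideal to be prime. For labelled spaces we give an explicit list, in terms of Laurent polynomials and periodic points (Theorem~\ref{t:ideals}), and we determine its prime members (Theorem~\ref{t:primes}). The form of the list is modelled on Katsura's theorem for the C*-algebra of a local homeomorphism \cite{Kat}.

Primitive ideals are more delicate. Over a field, primitivity is understood for graphs \cite{ABR} and for effective Hausdorff groupoids \cite{StPrim}. It was asserted in \cite{Larki} that a Leavitt path algebra can be primitive only if $R$ is a field. Nguyen \cite{Ng} recently refuted this by showing that $L_R(1,2)$ is primitive when the fraction field of $R$ is obtained by inverting one element. For a class of higher-rank graphs, that paper also determines the primitive ideals induced from simple isotropy modules, but it does not decide in general whether there are others. Exel's Effros--Hahn conjecture predicts that there are none. Steinberg \cite{StEH} proved the conjecture when every non-zero module over each isotropy group ring has a maximal submodule.

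We show that there are others; for instance, $L_\Z(1,2)$ is primitive. To a domain $R$ we attach a cardinal $\rho(R)$, and to each cardinal $\kappa$ a branching condition $(H_\kappa)$ on labelled spaces. Condition $(L_{\mathscr B})$ of \cite{BCGW} together with $(H_{\rho(R)})$ always implies primitivity, and we determine exactly the domains for which the converse holds. We call the remaining domains exceptional; $\Z$ is one of them. Over these we have a complete criterion for graphs, but for general labelled spaces only a necessary condition and a sufficient one.

The paper is arranged as follows. Section~\ref{s:prelim} recalls the groupoid model. In Section~\ref{s:ideals} we describe the lattice of ideals, and in Section~\ref{s:primes} the prime ideals.

Section~\ref{s:prim} contains the primitivity criterion (Theorem~\ref{t:prim}) and the resulting description of primitive ideals (Corollary~\ref{c:prim}).

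In Section~\ref{s:examples} we characterize the primitive Leavitt path algebras of arbitrary graphs over all rings that are not fields (Theorem~\ref{t:graphs}). We also show that no exceptional domain can be admitted in Theorem~\ref{t:prim}(ii) (Theorem~\ref{t:sharp}).

Finally, in Section~\ref{s:EH} we give a single second countable Hausdorff groupoid for which Exel's conjecture fails over every non-zero commutative ring, and in particular over every field (Theorem~\ref{t:EH}).

\section{Preliminaries}\label{s:prelim}

Throughout, $R$ is a non-zero commutative unital ring, ideals are two-sided, and modules are left modules.

\subsection{Labelled spaces as partial actions}

By a \emph{system} over an alphabet $\alf$ we mean a non-empty, locally compact, totally disconnected Hausdorff space $X$ together with homeomorphisms
\[V_{a^{-1}}\to V_a,\qquad x\mapsto ax\qquad(a\in\alf)\]
between compact-open sets, where the sets $V_a$ are pairwise disjoint. Composing along reduced words gives a partial action of the free group $\F$ on $\alf$. When we write $gx\in Y$, we mean in particular that $gx$ is defined. A non-empty closed invariant subset of a system is again a system.

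The \emph{shift} is the local homeomorphism $\sigma(ax)=x$, defined on $\bigcup_aV_a$. Each point $x$ spells a finite or infinite word, whose $j$th letter is the $a$ with $\sigma^{j-1}x\in V_a$. If $x=gy$, then the reduced form of $g$ is $\alpha\beta^{-1}$, where the words $\alpha$ and $\beta$ are beginnings of $x$ and $y$, respectively.

Let $G=\F\ltimes X$ be the transformation groupoid, and let $\deg:\F\to\Z$ send each letter to $1$. An arrow from $y$ to $x$ is determined by its degree. Indeed, if $\alpha\beta^{-1}$ and $\alpha'(\beta\gamma)^{-1}$ both take $y$ to $x$ and have the same degree, then $\alpha'$ and $\alpha\gamma$ are beginnings of $x$ of equal length, and so coincide. We therefore write arrows as triples $(x,k,y)$.

The degrees of the arrows from $x$ to itself form a group $p(x)\Z$, with $p(x)\geq0$. A point $x$ is \emph{periodic} if $\sigma^nx=x$ for some $n\geq1$. We have $p(x)>0$ exactly when the orbit of $x$ contains a periodic point, and then $p(x)$ is the least period of that point. Since $\sigma$ is an open map, $G$ is effective if and only if no $\sigma^n$, $n\geq1$, is the identity on a non-empty open set.

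The Steinberg algebra $A_R(G)$ consists of the locally constant, compactly supported functions $G\to R$, under convolution. The next result allows us to work with systems from now on.

\begin{theorem}[{\cite[Theorems~6.1 and~7.10, Proposition~9.1]{BCGW}}]\label{t:model}
The tight spectrum of a normal labelled space $\lspace$ is a system, and $L_R\lspace\cong A_R(G)$. The labelled space satisfies Condition $(L_{\mathscr B})$ if and only if $G$ is effective. Every system is equivariantly homeomorphic to the tight spectrum of a normal labelled space.
\end{theorem}

We fix a system $X$ and put $A=A_R(G)$. For $1\neq g\in\F$, let $s_g\in A$ be the characteristic function of the set of arrows $(gy,\deg g,y)$. We write $s_g^*=s_{g^{-1}}$, and read $s_1$ as the identity operator.

\subsection{Matrix entries}

For $f\in A$ and $x,y\in X$, put
\[f_{x,y}=\sum_k f(x,k,y)t^k\in\Rt.\]
Then $(fh)_{x,y}=\sum_zf_{x,z}h_{z,y}$. The entries $f_{x,x}$ fill the isotropy group ring $R_x=R[t^{p(x)},t^{-p(x)}]$, which is $R$ if $p(x)=0$.

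\begin{lemma}\label{l:local}
If $f_{x,y}=h_{x,y}$, then $1_Uf1_V=1_Uh1_V$ for all sufficiently small compact-open neighborhoods $U$ of $x$ and $V$ of $y$.
\end{lemma}

\begin{proof}
The image of the support of $f-h$ in $X\times X$ is compact and misses $(x,y)$.
\end{proof}

\subsection{Modules and germs}

We use the following elementary part of \cite{StSheaf}. Let $M$ be an $A$-module with $AM=M$. Its \emph{stalk} $M_y$ is the quotient of $M$ by the elements killed by $1_U$ for some compact-open neighborhood $U$ of $y$. The image of $v\in M$ is its \emph{germ} $v_y$. The set $\supp v=\{y\mid v_y\neq0\}$ is compact, and $1_Vv=v$ for every compact-open $V\supseteq\supp v$.

For $g\in\F$, put $v_y(g)=(s_g^*v)_y$. If $gy$ is defined, then $s_g^*$ induces an isomorphism $M_{gy}\to M_y$ that takes $v_{gy}(h)$ to $v_y(hg)$. Thus $v_y(g)\neq0$ if and only if $gy\in\supp v$.

Each $f\in A$ is a finite sum $\sum_{h\in S}f_hs_h^*$, where the $f_h$ are locally constant, compactly supported functions on $X$. We call the elements of $S\subseteq\F$ the \emph{moves} of $f$. We have
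\begin{equation}\label{e:germ}
(fv)_y=\sum_{h\in S}f_h(y)\,v_y(h).
\end{equation}

\section{The lattice of ideals}\label{s:ideals}

In this section, we list the ideals of $A$. In contrast with the case of graphs, a periodic point may be a limit of other periodic points of bounded period, and the polynomials attached to these points constrain one another. The third condition below records the constraints.

\begin{definition}
A family $J=(J_x)_{x\in X}$ of ideals of $\Rt$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $J_x$ depends only on the orbit of $x$;
\item[(A2)] $J_x$ is generated by $J_x\cap R_x$;
\item[(A3)] for every $\psi\in\Rt$, the following set is open:
\[O(\psi)=\{x\mid\text{all coefficients of $\psi$ lie in }J_x\}\cup\{x\text{ periodic}\mid\psi\in J_x\}.\]
\end{enumerate}
\end{definition}

Condition (A2) says that $J_x$ is homogeneous for the grading of $\Rt$ by $\Z/p(x)\Z$. For a family satisfying (A1), the set
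\[I(J)=\{f\in A\mid f_{x,y}\in J_y\text{ for all }x,y\in X\}\]
is an ideal of $A$.

\begin{lemma}\label{l:cycle}
Suppose that $J$ satisfies {\rm(A1)} and {\rm(A2)}. Let $x$ be periodic of least period $p$, write $x=\gamma x$ with $|\gamma|=p$, and let $\psi=\sum_{k=0}^nr_kt^{kp}$. For every sufficiently small compact-open neighborhood $V$ of $x$, the element
\[\psi_V=\sum_{k=0}^nr_ks_\gamma^k1_V\]
belongs to $I(J)$ if and only if $V\subseteq O(\psi)$. Moreover, $(\psi_V)_{x,x}=\psi$.
\end{lemma}

\begin{proof}
Take $V$ so small that every $y\in V$ begins with $\gamma^n$, has $\gamma^ny$ defined, and satisfies $\sigma^jy\neq y$ whenever $1\leq j\leq np$ and $p\nmid j$. The columns of $\psi_V$ outside $V$ vanish. For $y\in V$, the entry $(\psi_V)_{z,y}$ is the sum of the terms $r_kt^{kp}$ with $\gamma^ky=z$. This gives the last assertion. It remains to show that all entries of column $y$ lie in $J_y$ if and only if $y\in O(\psi)$.

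Suppose that $y$ is periodic of least period $q\leq np$. Then $p\mid q$ and $y=\gamma^{q/p}y$, so $\gamma^ky=\gamma^ly$ exactly when $q\mid(k-l)p$. The entries are therefore the $\Z/q\Z$-homogeneous components of $\psi$. By (A2), they lie in $J_y$ if and only if $\psi$ does.

Otherwise the points $\gamma^ky$, $0\leq k\leq n$, are distinct, and the entries are the monomials of $\psi$. They lie in $J_y$ if and only if the coefficients do. This is equivalent to $y\in O(\psi)$ by definition if $y$ is not periodic, and by (A2) if $y$ has least period greater than $np$.
\end{proof}

\begin{theorem}\label{t:ideals}
Let $\lspace$ be a normal labelled space with tight spectrum $X$. The map $J\mapsto I(J)$ is an isomorphism from the set of admissible families, ordered by pointwise inclusion, onto the lattice of ideals of $L_R\lspace$. Its inverse sends $I$ to the family in which $J_x$ is generated by $\{f_{x,x}\mid f\in I\}$.
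\end{theorem}

\begin{proof}
Let $I$ be an ideal, let $J$ be the family in the statement, and put $I_{x,y}=\{f_{x,y}\mid f\in I\}$. If a compact-open bisection $B$ contains $(x',k,x)$, then $(1_Bf)_{x',y}=t^kf_{x,y}$, and similarly on the right. Hence $I_{y,y}$ is an ideal of $R_y$ that depends only on the orbit of $y$, and $I_{x,y}=t^kI_{y,y}$ for each arrow $(x,k,y)$. So (A1) and (A2) hold. Since $\Rt$ has a basis of monomials over $R_y$, we also get $I_{x,y}=J_y\cap t^kR_y$.

We first check that $I=I(J)$; this step is a case of \cite{RvdH}. Clearly $I\subseteq I(J)$. If $f\in I(J)$, then $f_{x,y}\in I_{x,y}$ for all $x,y$. By Lemma~\ref{l:local}, every point of $X\times X$ lies in a compact-open rectangle $U\times V$ with $1_Uf1_V\in I$. Choose a compact-open set $C$ with $f=1_Cf1_C$. By compactness, $C$ has a finite compact-open partition $\{C_i\}$ such that each $C_i\times C_j$ lies in one of these rectangles. Thus $f=\sum1_{C_i}f1_{C_j}\in I$.

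Next we prove (A3). Let $x\in O(\psi)$. By Lemma~\ref{l:local},
\begin{equation}\label{e:scalar}
r\in J_x\cap R\quad\Longrightarrow\quad r1_V\in I\text{ for some compact-open }V\ni x.
\end{equation}
So $x$ is an interior point of $O(\psi)$ if all coefficients of $\psi$ lie in $J_x$. Suppose instead that $x$ is periodic and $\psi\in J_x$. For each $y$, the set $\{\chi\mid y\in O(\chi)\}$ is an ideal of $\Rt$. We may therefore assume that $\psi\in I_{x,x}$ and that $\psi$ has the form in Lemma~\ref{l:cycle}. Lemma~\ref{l:local} gives $1_U\psi_V1_{V'}\in I$ for small neighborhoods $U,V'$ of $x$. Shrink $V'$ so that $V'\subseteq V$ and $\gamma^kV'\subseteq U$ for $0\leq k\leq n$. Then $\psi_{V'}\in I$, and so $V'\subseteq O(\psi)$.

Finally, let $J$ be any admissible family. We must show that each $\psi\in J_x\cap R_x$ equals $f_{x,x}$ for some $f\in I(J)$. If $p(x)=0$, then $\psi\in R$, and we take $f=\psi1_V$ with $x\in V\subseteq O(\psi)$. If $p(x)>0$, we may replace $x$ by a periodic point of its orbit and multiply $\psi$ by a power of $t^{p(x)}$. Then $f=\psi_V$ works for small $V$, by (A3) and Lemma~\ref{l:cycle}. Hence the two maps are mutually inverse, and both preserve inclusions.
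\end{proof}

We will need the Cuntz--Krieger uniqueness theorem (cf.\ \cite{CEM}), which follows at once.

\begin{corollary}\label{c:CK}
If $G$ is effective, then every non-zero ideal of $A$ contains a non-zero element $r1_U$, with $r\in R$ and $U\subseteq X$ compact-open.
\end{corollary}

\begin{proof}
For the corresponding family, $O(\psi)\neq\emptyset$ for some non-zero polynomial $\psi\in R[t]$, say of degree $n$. If the conclusion fails, then no $J_x$ contains a non-zero scalar, by \eqref{e:scalar}. By (A2), the open set $O(\psi)$ then consists of periodic points of period at most $n$. So $\sigma^{n!}$ is the identity on it, a contradiction.
\end{proof}

\section{Prime ideals}\label{s:primes}

In this section, we determine the prime ideals. Call a non-empty closed invariant set $Y\subseteq X$ \emph{irreducible} if any two non-empty, relatively open, invariant subsets of $Y$ meet.

\begin{lemma}\label{l:irr}
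If $Y$ is irreducible, then $G|_Y$ is effective if and only if $Y$ has no isolated periodic point.
\end{lemma}

\begin{proof}
An isolated periodic point prevents effectiveness. Conversely, let $\sigma^n$ be the identity on a non-empty relatively open $U\subseteq Y$. If two points of $U$ lie on different cycles of $\sigma$, they have neighborhoods $U_1,U_2\subseteq U$ with $\sigma^j(U_1)\cap U_2=\emptyset$ for $0\leq j<n$. Periodic points in one orbit lie on one cycle, so no orbit meets both $U_1$ and $U_2$. This contradicts irreducibility. Hence $U$ is finite and its points are isolated.
\end{proof}

\begin{remark}
The simplicity criterion of \cite{BCGW}, in its groupoid form, is the case of Theorem~\ref{t:ideals} in which there are only two admissible families. The constant families coming from ideals of $R$ force $R$ to be a field. The families equal to $\Rt$ on an open invariant set and to $0$ elsewhere force $G$ to be minimal. If a minimal $G$ is not effective, then $X$ is a single discrete orbit with $p(x)>0$, and $J_x=(t^{p(x)}-1)$ is a third family. The converse follows from Corollary~\ref{c:CK}.
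\end{remark}

For a closed invariant set $Y$ and an ideal $\p$ of $R$, let $P(Y,\p)$ be the kernel of the natural surjection $A\to A_{R/\p}(G|_Y)$. Writing functions in terms of disjoint compact-open bisections shows that it is generated by $\p A$ and the $1_U$ with $U\cap Y=\emptyset$. For $x\in X$ and an ideal $\q$ of $R_x$, put
\[Q(x,\q)=\{f\in A\mid f_{y,z}\in\q\Rt\text{ for all $y,z$ in the orbit of }x\}.\]

\begin{theorem}\label{t:primes}
Let $\lspace$ be a normal labelled space with tight spectrum $X$. The prime ideals of $L_R\lspace$ are the following, without repetition.
\begin{enumerate}[\upshape(i)]
\item The ideals $P(Y,\p)$, where $Y$ is irreducible and has no isolated periodic point, and $\p$ is a prime ideal of $R$.
\item The ideals $Q(x,\q)$, where $x$ is a periodic point that is isolated in its orbit (one for each such orbit), and $\q$ is a prime ideal of $R_x$.
\end{enumerate}
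An ideal of the second kind is primitive if and only if $\q$ is maximal.
\end{theorem}

\begin{proof}
We use a standard fact about an idempotent $e$ of a ring $B$. The map $P\mapsto ePe$ is a bijection from the prime ideals of $B$ not containing $e$ onto the prime ideals of $eBe$. It matches the primitive ideals, and its inverse is $\q\mapsto\{f\mid eBfBe\subseteq\q\}$.

If $x$ is as in (ii), then $x$ is isolated in its orbit closure $Y$. Take $B=A_R(G|_Y)$ and $e=1_{\{x\}}$, so that $eBe=R_x$. The primes of $B$ that do not contain $e$ pull back exactly to the ideals $Q(x,\q)$. Since $R_x$ is commutative, the last assertion follows.

If $Y$ and $\p$ are as in (i), then two non-zero ideals of $A_{R/\p}(G|_Y)$ contain non-zero elements $r1_U$ and $r'1_{U'}$, by Lemma~\ref{l:irr} and Corollary~\ref{c:CK}. Some arrow joins $U'$ to $U$, and $rr'\neq0$, so the product of the ideals is non-zero. Thus $P(Y,\p)$ is prime.

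Now let $P$ be any prime ideal, and put
\[\p=\{r\in R\mid rA\subseteq P\},\qquad Y=X\setminus\bigcup\{U\mid1_U\in P\}.\]
Then $\p$ is prime, $Y$ is non-empty, closed and invariant, and $P\supseteq P(Y,\p)$. If $r1_U\in P$, then $(rA)(A1_UA)\subseteq P$, so $r\in\p$ or $U\cap Y=\emptyset$. Hence the image $\overline P$ of $P$ in $A_{R/\p}(G|_Y)$ contains no non-zero element $r1_U$. Two disjoint non-empty open invariant subsets of $Y$ would give two ideals with zero product, neither contained in $\overline P$. So $Y$ is irreducible.

If $Y$ has no isolated periodic point, then $\overline P=0$ by Corollary~\ref{c:CK}. If $Y$ has one, say $x$, then its orbit is dense in $Y$ and $1_{\{x\}}\notin\overline P$. So $P=Q(x,\q)$ for some $\q$.

Finally, $P$ determines $Y$ and $\p$, an irreducible set contains at most one orbit of isolated points, and the corner determines $\q$. Hence there is no repetition.
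\end{proof}

\section{Primitivity}\label{s:prim}

By Theorem~\ref{t:primes}, to find the primitive ideals it remains to decide when the algebra of a system over a domain is primitive. In this section, $R$ is a domain with fraction field $F$.

\begin{definition}
The least cardinality of a set $\Delta\subseteq R\setminus\{0\}$ with $F=R[\Delta^{-1}]$ is $0$, $1$ or infinite. We let $\rho(R)$ be this cardinal, except that we put $\rho(R)=2$ when it is $\aleph_0$. We call $R$ \emph{exceptional} if $\rho(R)=2$ and $F$ is spanned, as an $R$-module, by a finitely generated subfield.
\end{definition}

Thus $\rho(R)=0$ for fields, $\rho(R)=1$ for discrete valuation rings, and $\rho(\mathbb C[u])=2^{\aleph_0}$. Both $\Z$ and $\mathbb Q(\lambda_1,\lambda_2,\dots)[u]$, with the $\lambda_i$ indeterminates, have $\rho(R)=2$. Only the first is exceptional.

Let $\Xt$ be the set of points whose orbit is dense in $X$. A \emph{prefix code} is a set of non-empty words, none of which is a beginning of another. A word has at most one factorization into members of a given prefix code.

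\begin{definition}
Let $\kappa$ be a cardinal. The system $X$ satisfies \emph{Condition $(H_\kappa)$} if there are a non-empty compact set $Z\subseteq\Xt$, a prefix code $W$, and finite sets $W_i\subseteq W$, $i<\kappa$, with the following property: for every $z\in Z$ there are pairwise distinct words $\alpha_i\in W_i$, $i<\kappa$, with $\alpha_iz\in Z$.
\end{definition}

Condition $(H_0)$ only asks for a dense orbit, and the conditions become stronger as $\kappa$ grows. The following lemma is a module version of the comaximality argument of Formanek \cite{For}, also used in \cite{ABR}.

\begin{lemma}\label{l:crit}
Suppose that $G$ is effective and that there is a non-zero module $M=Av$, with $v\in M$, such that $\supp v\subseteq\Xt$ and $rM=M$ for all non-zero $r\in R$. Then $A$ is primitive.
\end{lemma}

\begin{proof}
A non-zero ideal $I$ contains some $r1_U\neq0$. The orbit of each point of $\supp v$ meets $U$. By compactness, $1_V\in A1_UA$ for some compact-open $V\supseteq\supp v$. Hence $rv\in IM$, and $IM\supseteq rM=M$. The cyclic module $M$ has a simple quotient $M'$. Since $IM'=M'$ for every non-zero ideal $I$, this quotient is faithful.
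\end{proof}

\begin{proposition}\label{p:suff}
If $G$ is effective and $X$ satisfies $(H_{\rho(R)})$, then $A$ is primitive.
\end{proposition}

\begin{proof}
Put $\rho=\rho(R)$, take $Z$, $W$ and $W_i$ as in $(H_\rho)$, and fix $z\in Z$. Let $\Gamma$ be the set of $g\in\F$ such that $gz$ is defined. The algebra $A$ acts on the space $F^\Gamma$ of all functions by
\[(fu)(g)=\sum_{h\in\Gamma}f(gz,\deg g-\deg h,hz)\,u(h).\]
Thus $(1_Uu)(g)=1_U(gz)u(g)$ and $(s_\alpha^*u)(g)=u(\alpha g)$, where $u$ is read as zero outside $\Gamma$. If $\rho=0$, apply Lemma~\ref{l:crit} to the characteristic function of $1\in\Gamma$; this case is due to Steinberg \cite{StPrim}. Assume from now on that $\rho\geq1$, and choose $\Delta$ of least cardinality with $F=R[\Delta^{-1}]$.

There are an $F$-vector space $N$, a non-zero $e\in N$, and linear operators $\xi_i$ on $N$, $i<\rho$, such that
\begin{equation}\label{e:N}
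\text{for each $d\in\Delta$ there is a non-empty monomial $w$ with }e=d\,w(\xi)e.
\end{equation}
If $\rho\neq2$, take $N=F$ and let the $\xi_i$ be the inverses of the elements of $\Delta$. If $\rho=2$, write $\Delta=\{d_0,d_1,\dots\}$, let $N$ have basis $e=e_0,e_1,\dots$, and put $\xi_0e_k=e_{k+1}$ and $\xi_1e_k=d_k^{-1}e_0$.

Consider the $\rho\times W$ matrix with independent indeterminates in the positions $(i,\alpha)$, $\alpha\in W_i$, and zeros elsewhere. Specialize it to a matrix $(c_{i\alpha})$ over $R$ so that every non-zero finite minor stays non-zero. For finite $\rho$ this is possible because $R$ is infinite. For uncountable $\rho$ it is possible because $|R|\geq\rho$, so that $R$ contains $\rho$ elements algebraically independent over the prime field. By $(H_\rho)$, for each $y\in Z$ the rows remain linearly independent over $F$ after restriction to the columns $\alpha$ with $\alpha y\in Z$.

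Let $D\subseteq\Gamma$ consist of the products $\alpha_k\cdots\alpha_1$, with $k\geq0$ and $\alpha_j\in W$, such that $\alpha_j\cdots\alpha_1z\in Z$ for all $j$. Choose a linear functional $\phi_1$ on $N$ with $\phi_1(e)=1$. By independence of the rows and uniqueness of factorization, we can recursively choose functionals $\phi_\gamma$, $\gamma\in D$, such that
\begin{equation}\label{e:phi}
\sum_{\alpha\in W_i,\ \alpha\gamma z\in Z}c_{i\alpha}\phi_{\alpha\gamma}=\phi_\gamma\circ\xi_i\qquad(i<\rho,\ \gamma\in D).
\end{equation}
Define $\theta:N\to F^\Gamma$ by $\theta(m)(g)=\phi_g(m)$ for $g\in D$, and by zero elsewhere. Put $x_i=\sum_\alpha c_{i\alpha}s_\alpha^*\in A$.

Suppose that $g\in\Gamma$, $\deg g\geq0$, $\alpha\in W$ and $\alpha g\in D$. Then $\alpha g=\alpha'\gamma$ for some $\alpha'\in W$ and $\gamma\in D$. Both $\alpha$ and $\alpha'$ are beginnings of the point $\alpha gz$, so $\alpha=\alpha'$ and $g\in D$. Together with \eqref{e:phi}, this shows that $x_i\theta(m)$ and $\theta(\xi_im)$ agree in all non-negative degrees.

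The functions that vanish in all sufficiently large degrees form a submodule of $F^\Gamma$. Let $v$ be the class of $\theta(e)$ modulo this submodule, and put $M=Av$. Then $v\in M$ and $\supp v\subseteq Z$. For $d$ and $w$ as in \eqref{e:N}, we have $v=d\,w(x)v$, so $dM=M$. Every non-zero $r\in R$ divides a product of elements of $\Delta$, and hence $rM=M$.

Finally, for each $k$ we have $1=d^k\phi_1(w(\xi)^ke)$. By \eqref{e:phi}, the right-hand side is a linear combination of values $\phi_\gamma(e)$ with $|\gamma|\geq k$. Thus $v\neq0$, and Lemma~\ref{l:crit} applies.
\end{proof}

For the converse we use Hajnal's free set theorem \cite{Haj}: if $\Sigma$ is an uncountable set and a finite set $\Lambda_b$ is given for each $b\in\Sigma$, then there is $\Sigma'\subseteq\Sigma$ with $|\Sigma'|=|\Sigma|$ such that $b\notin\Lambda_{b'}$ for all distinct $b,b'\in\Sigma'$.

\begin{theorem}\label{t:prim}
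Let $\lspace$ be a normal labelled space with non-empty tight spectrum $X$, and let $R$ be a domain.
\begin{enumerate}[\upshape(i)]
\item If $(L_{\mathscr B})$ and $(H_{\rho(R)})$ hold, then $L_R\lspace$ is primitive.
\item If $R$ is not exceptional, then $L_R\lspace$ is primitive if and only if $(L_{\mathscr B})$ and $(H_{\rho(R)})$ hold.
\item If $R$ is not a field and $L_R\lspace$ is primitive, then $(L_{\mathscr B})$ and $(H_1)$ hold.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition~\ref{p:suff}. For the rest, let $M$ be a faithful simple $A$-module. The zero ideal is prime, so $X$ is irreducible. An isolated periodic point would make a Laurent polynomial ring a corner of $A$, hence primitive, which is absurd. So $G$ is effective.

Every non-zero scalar acts bijectively on $M$, so $M$ and its stalks are $F$-vector spaces. Fix $0\neq v\in M$ and put $K=\supp v$. For each non-empty compact-open $U$ we have $v\in A1_UM$. By \eqref{e:germ}, the orbit of every point of $K$ meets $U$. Hence $\emptyset\neq K\subseteq\Xt$, and $(H_0)$ holds. If $U$ meets $K$, then $v=f1_Uv$ for some $f\in A$. The moves of $f$ form a finite set $S_U$ such that
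\begin{equation}\label{e:return}
\text{for every $y\in K$ there is $h\in S_U$ with }hy\in K\cap U.
\end{equation}

Assume from now on that $R$ is not a field. For finite $\Lambda\subseteq\alf$, let $B(\Lambda,n)$ be the set of reduced words of length at most $n$ in $\Lambda\cup\Lambda^{-1}$. Choose a non-zero non-unit $c\in R$. Since $cv$ generates $M$, we can write $v=cfv$, where the moves of $f$ lie in some $S_0=B(\Lambda_0,n_0)$. Let $F_0\subseteq F$ be the subfield generated by $c$ and the finitely many values of $f$.

\smallskip
{\bf Claim 1.} Let $y\in X$ and let $\Phi\subseteq\F$ be finite, with $gy$ defined for all $g\in\Phi$. Then each $v_y(g)$, $g\in\Phi$, is an $F_0$-linear combination of the vectors $v_y(h)$, $h\in S_0\Phi\setminus\Phi$.

Proof. By \eqref{e:germ}, $v_y(g)=c\sum_{h\in S_0}f_h(gy)v_y(hg)$ for $g\in\Phi$. Regard this as a square linear system over $F_0$ in the unknowns $v_y(g)$, $g\in\Phi$. Its determinant lies in $1+cR$, and so is non-zero. $\lozenge$

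\smallskip
For finite $\Lambda\supseteq\Lambda_0$ and $n\geq n_0$, consider the compact set $K'=B(\Lambda,n)K\subseteq\Xt$. Let $Z=Z(\Lambda,n)$ be the set of $z\in K'$ for which there are $a_1,a_2,\ldots\in\Lambda$ with $a_k\cdots a_1z\in K'$ for all $k$. By K\"onig's lemma, $Z$ is the intersection over $k$ of the closed sets of points that admit such a chain of length $k$. So $Z$ is compact, and each $z\in Z$ has some $a\in\Lambda$ with $az\in Z$.

For $y\in X$, let $\Gamma_y$ be the forest with vertex set $\{g\in\F\mid gy\in K'\}$ in which the children of $g$ are the vertices $ag$, $a\in\Lambda$. Each vertex has at most one parent, because the sets $V_a$ are disjoint. By the definition of $K'$, we have the following.
\begin{enumerate}
\item[$(*)$] If $gy\in K$, $h\in B(\Lambda,n)$ and $hgy$ is defined, then the path from $g$ to $hg$ spelled by $h$ lies in $\Gamma_y$.
\end{enumerate}

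{\bf Claim 2.} The set $Z$ is non-empty. Consequently $(H_1)$ holds.

Proof. Otherwise, by compactness, the chains above have bounded length. So every component of $\Gamma_y$ is finite. Take $y\in K$, and let $\Phi$ consist of the $g$ in the component of $1$ with $gy\in K$. By $(*)$, $v_y$ vanishes on $S_0\Phi\setminus\Phi$. Claim~1 gives $v_y(1)=0$, which contradicts $y\in K$. $\lozenge$

\smallskip
{\bf Claim 3.} If $\rho(R)=2$ and $(H_2)$ fails, then $R$ is exceptional.

Proof. For finite $S\subseteq\F$, let $K_S$ be the set of $y\in K$ such that the $F_0$-span of $\{v_y(g)\mid g\in S\}$ has dimension at most $2|S_0|$. This set is open in $K$, since linear relations between germs persist nearby.

We show that $K_S\neq\emptyset$. We may assume that $S=B(\Lambda,n)$, with $\Lambda$ and $n$ as above. Put $m=4n+2$. Since $(H_2)$ fails for $Z$ and $W_0=W_1=\Lambda^m$, some $z\in Z$ has exactly one word $\alpha=a_m\cdots a_1\in\Lambda^m$ with $\alpha z\in Z$. As $z$ has a chain of length $m$ inside $Z$, all the points $a_j\cdots a_1z$ lie in $Z$. Let $C$ be the component of $\mu=a_{2n+1}\cdots a_1$ in $\Gamma_z\setminus\{1,\alpha\}$. Then $C$ is finite. Otherwise K\"onig's lemma would give an infinite chain from $z$ that avoids $\alpha$, and its first $m$ steps would contradict the uniqueness of $\alpha$.

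Put $\Phi=\{g\in C\mid gz\in K\}$. Suppose that $h\in S_0\Phi\setminus\Phi$ and $v_z(h)\neq0$. Then $h\notin C$, so the path from $\Phi$ to $h$ given by $(*)$ meets $\{1,\alpha\}$. Thus $h\in S_0\cup S_0\alpha$. By Claim~1, the vectors $v_z(g)$, $g\in C$, span an $F_0$-space of dimension at most $2|S_0|$.

Since $\mu z\in K'$, there is $g_0\in S\mu$ with $y=g_0z\in K$. By $(*)$, if $g\in S$ and $gy$ is defined, then $gg_0$ is within $2n$ steps of $\mu$ in $\Gamma_z$, and so belongs to $C$. Hence $y\in K_S$.

Next, $K_S$ is dense in $K$. Indeed, let $U$ meet $K$, take $y\in K_{SS_U}$, and take $h$ as in \eqref{e:return}. Then $hy\in K_S\cap U$.

Write $F=\bigcup_{k\geq1}d_k^{-1}R$ and $d_k^{-1}v=f_kv$, with $d_k\in R$ and $f_k\in A$. Choose increasing finite sets $S_k$, $k\geq1$, containing the moves of $f_k$. By Baire's theorem there is $y\in\bigcap_kK_{S_k}$. Let $\phi:M_y\to F$ be $F$-linear, with $\phi(v_y)=1$. The values $\phi(v_y(g))$, $g\in\bigcup_kS_k$, span a finite-dimensional $F_0$-space, and so lie in a finitely generated subfield $F_1$. By \eqref{e:germ}, every $d_k^{-1}$ lies in the $R$-span of $F_1$. Thus $R$ is exceptional. $\lozenge$

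\smallskip
{\bf Claim 4.} If $\rho=\rho(R)$ is uncountable, then $(H_\rho)$ holds.

Proof. Let $\Sigma$ be the set of letters that occur in points of $K$. For $y\in K$, the stalk $M_y$ is spanned over $R$ by the $v_y(g)$ with $gy\in K$, and these $g$ involve only letters of $\Sigma$. Since $F$ is an $R$-module quotient of $M_y$, we get $|\Sigma|\geq\rho$.

By \eqref{e:return}, for each $b\in\Sigma$ there are a finite $\Lambda_b\subseteq\alf$ and an integer $\ell_b$ with the following property. Every $y\in K$ can be moved by an element of $B(\Lambda_b,\ell_b)$ to a point of $K$ that has $b$ among its first $\ell_b$ letters. We call this a \emph{$b$-move}. By Hajnal's theorem we may shrink $\Sigma$, keeping its cardinality, so that $b\notin\Lambda_{b'}$ for distinct $b,b'\in\Sigma$.

Choose $\ell$ and a set $\Sigma_0\subseteq\Sigma$ of $2\ell+1$ letters $b$ with $\ell_b=\ell$. Put $\Lambda=\Lambda_0\cup\bigcup_{b\in\Sigma_0}\Lambda_b$, $n=\max(\ell,n_0)$ and $Z=Z(\Lambda,n)$. We first show that every $y\in K$ can be moved into $Z$ by an element of $B(\Lambda,n)$.

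Choose $b\in\Sigma_0$ that is not among the first $2\ell$ letters of $y$, and apply a $b$-move $\alpha\beta^{-1}$. Then $\alpha$ contains $b$, while $\beta$ contains no letter of $\Sigma_0$. Iterating from $y_0=y$, we obtain points $z_j=\beta_j^{-1}y_{j-1}$ and $y_j=\alpha_jz_j\in K$, where each $\alpha_j$ contains a letter of $\Sigma_0$ and no $\beta_j$ does. Both $\alpha_j$ and $\beta_{j+1}$ are beginnings of $y_j$. Hence $\alpha_j=\beta_{j+1}\gamma_j$ with $\gamma_j$ non-empty, and $z_{j+1}=\gamma_jz_j$. All points between $z_j$ and $y_j$ lie in $K'$. So $z_1=\beta_1^{-1}y\in Z$, as required.

Now let $b\in\Sigma\setminus\Lambda$ and $z\in Z$. Prefix to $z$ a word $\delta$ over $\Lambda$ of length $2\ell_b+3n$, with $\delta z\in Z$. Then move into $K$ by an element of $B(\Lambda,n)$, apply a $b$-move, and return to $Z$ by an element of $B(\Lambda,n)$. The last step cannot delete $b$, so the resulting point has $b$ among its first $\ell_b+n$ letters. The three steps together delete at most $\ell_b+2n$ letters of $\delta$. Therefore the resulting point is $\gamma z$, where $\gamma$ is a word over $\Lambda\cup\Lambda_b$ that contains $b$ and has length at most $3\ell_b+5n$. By prefixing further letters of $\Lambda$, we can make the length exactly $3\ell_b+5n$ and remain in $Z$.

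Let $W_b$ be the set of all words of this length over $\Lambda\cup\Lambda_b$ that contain $b$. The letter $b$ occurs in no word of $W_{b'}$ for $b'\neq b$. Hence the finite sets $W_b$, $b\in\Sigma\setminus\Lambda$, are disjoint and their union is a prefix code. This gives $(H_\rho)$. $\lozenge$

\smallskip
Claim~2 proves (iii). Together with $(H_0)$, Claims~2, 3 and~4 prove (ii).
\end{proof}

Applying the theorem to the closed invariant subsets of $X$, we obtain the primitive ideals.

\begin{corollary}\label{c:prim}
Let $R$ be a commutative unital ring, none of whose quotients is an exceptional domain. In the notation of Theorem~\ref{t:primes}, the primitive ideals of $L_R\lspace$ are the $Q(x,\q)$ with $\q$ maximal, and the $P(Y,\p)$ for which the system $Y$ satisfies $(H_{\rho(R/\p)})$.
\end{corollary}

This applies, for example, to fields, Artinian rings, discrete valuation rings, and finitely generated algebras over an uncountable field.

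\section{Examples}\label{s:examples}

We first show that exceptional domains cause no difficulty for ordinary graphs. We then show that each of them must be excluded for labelled spaces.

\subsection{Leavitt path algebras of graphs}

The Leavitt path algebra $L_R(E)$ of an arbitrary graph is the algebra of the system of boundary paths of $E$, on which the edges act by concatenation. Its groupoid is effective if and only if every cycle has an exit; see \cite{Rigby}. A \emph{closed simple path} at $v$ is a path of positive length from $v$ to $v$ that does not visit $v$ in between. Fields being covered by \cite{ABR}, the next result settles primitivity of $L_R(E)$ for all $E$ and $R$.

\begin{theorem}\label{t:graphs}
Let $E$ be a graph and suppose that $R$ is not a field. Then $L_R(E)$ is primitive if and only if $R$ is a domain and some vertex $v$ can be reached from every vertex and is the base of at least $\max(2,\rho(R))$ closed simple paths.
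\end{theorem}

\begin{proof}
Suppose that the conditions hold. A cycle without exits would pass through $v$ and give the only closed simple path there, so every cycle has an exit. Let $Z$ be the compact set of boundary paths starting at $v$. As $E$ has no sinks, every non-empty open set contains the cylinder set of a finite path, and this path can be continued to $v$. Hence $Z\subseteq\Xt$. The closed simple paths at $v$ form a prefix code, and each maps $Z$ into $Z$. So Theorem~\ref{t:prim}(i) applies.

Conversely, let $L=L_R(E)$ be primitive. Then $L$ is prime, so $R$ is a domain. By Theorem~\ref{t:prim}(iii), every cycle has an exit and $(H_1)$ holds, say for $Z$ and $W_0$. Choose points $\alpha_n\cdots\alpha_1z\in Z$ with all $\alpha_j\in W_0$. A cluster point of this sequence is an infinite path $z'\in Z$ that uses only finitely many edges. Let $v$ be a vertex that $z'$ visits infinitely often. Since $z'$ has dense orbit, every vertex reaches $v$. There is a cycle at $v$, and an exit of this cycle leads back to $v$. This gives two closed simple paths at $v$.

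Suppose that $\rho(R)$ is uncountable, and let $M$ be a faithful simple module. Then $vM$ is a non-zero $F$-vector space and a cyclic $vLv$-module. So $vLv$ cannot be spanned over $R$ by fewer than $\rho(R)$ elements. It is spanned by the $\alpha\beta^*$ with $\alpha$ and $\beta$ starting at $v$, so at least $\rho(R)$ edges can be reached from $v$. Each lies on a closed simple path at $v$, and each such path has finitely many edges. Hence there are at least $\rho(R)$ such paths.
\end{proof}

In particular, $L_R(1,2)$ is primitive if and only if $R$ is a domain whose fraction field is a countably generated $R$-algebra. Over $\mathbb C[u]$, the algebra of the rose with $\kappa$ petals is primitive if and only if $\kappa\geq2^{\aleph_0}$.

\subsection{Exceptional domains}

Over an exceptional domain, all denominators can be computed from finitely many scalars. We carry out these computations along finite branches of trees, placed so sparsely that $(H_2)$ fails.

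\begin{theorem}\label{t:sharp}
For every exceptional domain $R$ there is a normal labelled space $\lspace$ that does not satisfy $(H_2)$ and for which $L_R\lspace$ is primitive.
\end{theorem}

\begin{proof}
There is a finitely generated subring $R_0\subseteq R$ such that each element of $F$ has the form $r/d$, with $r\in R$ and $d\in R_0$. List $R_0\setminus\{0\}$ as $d_1,d_2,\dots$. Elementary $3\times3$ matrices satisfy $e_{ij}(a+b)=e_{ij}(a)e_{ij}(b)$ and $e_{ij}(ab)=[e_{il}(a),e_{lj}(b)]$ for distinct $i,j,l$. So we can write
\[e_{12}(d_k)=M_{k,n_k}\cdots M_{k,1},\]
with all $M_{k,j}$ in one finite set of matrices. Inserting identity matrices, we arrange that $n_k\geq2^k$.

We define finite rooted trees $T_k$ and non-zero scalars $c_k$ recursively. The tree $T_0$ is a single vertex, and $c_0=1$. For $k\geq1$, the tree $T_k$ has a \emph{spine} of vertices $0,1,\dots,n_k$, where $0$ is the root and $j$ is a child of $j-1$. Each vertex $j\geq1$ has four further children, which are the roots of copies of $T_{\nu(j)}$, where $\nu(j)=\min(\operatorname{ord}_2j,k-1)$. Put $c_k=d_k\prod_{j=1}^{n_k}c_{\nu(j)}^2$.

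Given an \emph{input} $u\in R$, we record at each spine vertex $j$ a vector $p_j\in R^3$ and a scalar $q_j$, by the rules
\[p_0=(0,u,0)^{\mathsf T},\quad p_j=c_{\nu(j)}M_{k,j}p_{j-1},\quad q_{n_k}=(p_{n_k})_1,\quad q_{j-1}=c_{\nu(j)}q_j.\]
For $T_0$ we use the same $p_0$ and put $q_0=u$. In all cases the \emph{output} $q_0$ equals $c_ku$. The four copies attached at $j$ are filled in recursively, their inputs being $q_j$ and the coordinates of $M_{k,j}p_{j-1}$. Their outputs are therefore $q_{j-1}$ and the coordinates of $p_j$.

Let $\Omega$ be the disjoint union of the $T_k$, each with input $1$. The recorded values define four functions $u_1,\dots,u_4:\Omega\to R$. The \emph{depth} of a vertex is its distance from the root of its component.

\smallskip
{\bf Claim 1.} Fix $k\geq1$. Outside a set of bounded depth, every recorded value is $d_k$ times a linear combination of values recorded within a bounded distance, with coefficients in a finite subset of $R$. The bounds and the finite set depend only on $k$.

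Proof. Call a value \emph{good} if it has such an expression; we enlarge the bounds finitely many times. The output of a copy of $T_l$ with $l\geq k$ is good. For $l=k$ it is $c_k$ times the input. For $l>k$ it is $q_{2^k}\prod_{j=1}^{2^k}c_{\operatorname{ord}_2j}$, and this product contains $c_k$.

Consider the spine of a copy of $T_l$ with $l>k$. If $j$ is a positive multiple of $2^k$, then $\nu(j)\geq k$, so $p_j$ and $q_{j-1}$ are good. For the other $j$ we have $\nu(j)<k$, so the multipliers in the rules come from a finite set. Hence all $p_j$ with $j\geq2^k$ are good, and then so are $q_{n_l}$ and all the $q_j$. If this copy is attached at a vertex $j'$ of another spine, then $j'\geq2^{k+1}$. So its input is good, and therefore so are the $p_j$ with $j<2^k$.

Every remaining vertex lies in a maximal copy of some $T_l$ with $l\leq k$. The values there are multiples of the input by finitely many possible scalars. This input is good unless the copy is a component of $\Omega$, or is attached at a vertex $j\leq2^k$ of the spine of a component. All the values not accounted for have bounded depth. $\lozenge$

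\smallskip
Label the children of each vertex by distinct letters from $\{0,\dots,4\}$. The map that sends a vertex to its child labelled $a$ extends to a homeomorphism between clopen subsets of the Stone--\v Cech compactification $X=\beta\Omega$. This makes $X$ a system. Its algebra $A$ acts on $R^\Omega$ by $(fu)(x)=\sum_{k,y}f(x,k,y)u(y)$, and the functions supported at bounded depth form a submodule. Let $N$ be the submodule of the quotient generated by $u_1,\dots,u_4$. It is non-zero, since $p_{n_k}\neq0$ on the spine of each component $T_k$.

Every function on $\Omega$ with finitely many values extends to a locally constant function on $X$. So Claim~1 gives $d_kN=N$ for all $k$, and hence $rN=N$ for all non-zero $r\in R$. Let $P$ be the annihilator of a simple quotient of $N$. Then $rA\not\subseteq P$ for $r\neq0$. If $P=Q(x,\q)$, then $R_x/\q$ is a field that contains $R$ and is a finitely generated $R$-algebra. By the Artin--Tate theorem this forces $\rho(R)\leq1$, which is false. By Theorem~\ref{t:primes}, $P=P(Y,0)$ for some $Y$. Thus $A_R(G|_Y)$ is primitive.

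\smallskip
{\bf Claim 2.} The system $Y$ does not satisfy $(H_2)$.

Proof. Suppose that it does, with a set $Z$ and words of length at most $\ell$. Fix $z\in Z$. For each $n$ there are at least $2^n$ words $\gamma$ of length at most $\ell n$ with $\gamma z\in Z$. So there are six such words $\gamma_1,\dots,\gamma_6$ of a common length $m$. Choose $k$ with $2^k>m$, and $h$ larger than the heights of $T_0,\dots,T_{k-1}$. There are words $\delta_i$ of length at least $h$ such that all $\delta_i\gamma_iz$ are defined. This is an open condition on $z\in X$, so some vertex of $\Omega$ satisfies it too.

That vertex has six descendants at distance $m$, each the root of a subtree of height at least $h$. The paths to them can branch only at vertices where copies of some $T_l$, $l\geq k$, are attached. Such vertices occupy positions on their spines that are positive multiples of $2^k$, so they are at least $2^k$ apart along any descending path. Hence the six paths branch at most once. This is impossible, since a vertex has at most five children. $\lozenge$

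\smallskip
By Theorem~\ref{t:model}, the system $Y$ comes from a normal labelled space.
\end{proof}

\section{Exel's Effros--Hahn conjecture}\label{s:EH}

Let $\mathcal G$ be an ample groupoid. For a unit $x$, let $\mathcal G_x$ be the set of arrows with source $x$, and let $\mathcal G_x^x$ be the isotropy group. An $R[\mathcal G_x^x]$-module $N$ induces the $A_R(\mathcal G)$-module $R\mathcal G_x\otimes_{R[\mathcal G_x^x]}N$. Exel's conjecture, as recorded in \cite{StEH}, states that every primitive ideal of $A_R(\mathcal G)$ is the annihilator of a module induced from a simple $N$.

We write $\mathcal G_\kappa$ for the groupoid of the rose with $\kappa$ petals, so that $A_R(\mathcal G_2)=L_R(1,2)$, and $\F_2$ for the free group of rank two. We use Golod's theorem \cite{Golod} that over every field there is a nil algebra on two generators which is not nilpotent.

\begin{theorem}\label{t:EH}
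Exel's conjecture fails in each of the following cases.
\begin{enumerate}[\upshape(i)]
\item $R=\Z$ and $\mathcal G=\mathcal G_2$.
\item $R$ is a discrete valuation ring and $\mathcal G$ is the principal groupoid of a minimal homeomorphism of the Cantor set.
\item $R$ is arbitrary and $\mathcal G=\mathcal G_\kappa\times\Z$, with $\kappa$ large enough. If $R$ has a maximal ideal with finite or countable residue field, then $\kappa=2$ suffices.
\item $R$ is arbitrary and $\mathcal G=\mathcal G_2\times\F_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The zero ideal is primitive by Theorem~\ref{t:graphs}. The isotropy group rings are $\Z$ and $\Z[t^{\pm1}]$. Each of their simple modules is killed by a prime number, and so is the induced module.

(ii) The homeomorphism defines a system with one letter. Its groupoid is effective, and $(H_1)$ holds with $Z=X$. So the zero ideal is primitive. But every module induced from a simple $R$-module is killed by the maximal ideal of $R$.

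For (iii) and (iv), let $k$ be the quotient of $R$ by a maximal ideal, put $L=A_k(\mathcal G_\kappa)$, and let $H$ be a group. We have $A_R(\mathcal G_\kappa\times H)=A_R(\mathcal G_\kappa)\otimes_RR[H]$, and the isotropy groups are $H$ and $\Z\times H$. As an $R[H]$-module, the module induced from $N$ is a direct sum of copies of $N$.

Suppose that the conjecture holds for $\mathcal G_\kappa\times H$. Let $C$ be a quotient of $k[H]$, and let $M$ be a simple $L\otimes_kC$-module. By the previous paragraph, there is a simple module $N$ over $C$ or over $C[t^{\pm1}]$ such that
\begin{equation}\label{e:ann}
\Ann_CN=\Ann_CM.
\end{equation}

(iii) Take $C=k[u^{\pm1}]$ and $\kappa\geq\max(2,\rho(C))$; if $k$ is at most countable, then $\rho(C)\leq2$. By Theorem~\ref{t:graphs}, $L\otimes_kC=A_C(\mathcal G_\kappa)$ has a faithful simple module $M$. By the Nullstellensatz, $N$ is finite-dimensional over $k$. So $\Ann_CN\neq0$, which contradicts \eqref{e:ann}.

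(iv) If $k$ is at most countable, the same argument applies, since $k[u^{\pm1}]$ is a quotient of $k[\F_2]$. Suppose that $k$ is uncountable. Let $S$ be a nil, non-nilpotent $k$-algebra with generators $y_1,y_2$, and let $C=k\oplus S$ be its unitization. It is generated by the units $1+y_1$ and $1+y_2$, and so is a quotient of $k[\F_2]$.

Let $a,b$ be the edges of the rose, and put $w=s_a^*\otimes y_1+s_b^*\otimes y_2$. This element has degree $-1$ for the grading coming from $L$. It is not nilpotent, since the monomials in $s_a^*,s_b^*$ are linearly independent. A left inverse of $1-w$ would have component $w^n$ in degree $-n$ for every $n\geq0$, which is impossible. So $1-w$ lies in a maximal left ideal. The corresponding simple module $M$ satisfies $wM\neq0$, and hence $SM\neq0$.

On the other hand, $S[t^{\pm1}]$ is nil, by a well-known argument of Amitsur. Indeed, if $f\in S[t^{\pm1}]$, then some $n$ satisfies $f(\lambda)^n=0$ for infinitely many $\lambda\in k^\times$, and so $f^n=0$. Nil ideals annihilate simple modules. Thus $SN=0$, which contradicts \eqref{e:ann}.
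\end{proof}

\end{document}
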